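\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[The Weinstock inequality in rank one symmetric spaces]{The Weinstock inequality in noncompact rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in the complex, quaternionic and octonionic hyperbolic spaces geodesic balls are the only maximizers of the first non trivial Steklov eigenvalue among convex sets of given perimeter. The inequality comes with a remainder of optimal order, and it extends to all Lipschitz domains if the perimeter is replaced by the least area enclosing the domain. The proof rests on a quantitative inequality for a weighted boundary momentum, obtained by comparison with concentric balls. The same comparison shows that the spherical shell maximizes the first Steklov--Dirichlet eigenvalue among all Euclidean domains of given volume with a given spherical hole.
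\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a rank one symmetric space of noncompact type, that is, a hyperbolic space $\K\mathrm H^m$ over the real numbers, the complex numbers, the quaternions or the octonions. We also allow $X=\R^n$. In all cases $n\ge2$ denotes the real dimension. Given a bounded, connected, open set $\Omega\subset X$ with Lipschitz boundary and outer normal $\nu$, the Steklov problem reads
\[
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\frac{\pa u}{\pa\nu}=\sigma u&\text{on }\pa\Omega .
\end{cases}
\]
Its eigenvalues form a sequence $0=\sigma_0(\Omega)<\sigma_1(\Omega)\le\sigma_2(\Omega)\le\dots$, and
\begin{equation}\label{var}
\sigma_1(\Omega)=\min\left\{\frac{\int_\Omega|\nabla v|^2\,dx}{\int_{\pa\Omega}v^2\,d\Hn}\ :\ v\in H^1(\Omega)\setminus H^1_0(\Omega),\ \int_{\pa\Omega}v\,d\Hn=0\right\}.
\end{equation}
We write $|\Omega|$ for the volume, $P(\Omega)=\Hn(\pa\Omega)$ for the perimeter and $B_R(x)$, or $B_R$, for a geodesic ball of radius $R$.

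Under a volume constraint the maximization of $\sigma_1$ is well understood. Balls are optimal in $\R^n$ by \cite{Br} and in every $\K\mathrm H^m$ by \cite{BS}. Quantitative versions are given in \cite{BDR} and \cite{CR} respectively.

The perimeter constraint is more delicate. The Weinstock inequality
\begin{equation}\label{wein}
\sigma_1(\Omega)\le\sigma_1(B_R)\qquad\text{whenever }P(\Omega)=P(B_R)
\end{equation}
was proved in \cite{We} for simply connected planar sets. In $\R^n$, $n\ge3$, it fails for some contractible sets \cite{FS}. It holds for convex sets \cite{BFNT}, with a quantitative version in \cite{GLPT}, and for star-shaped mean convex sets \cite{KW}. Its validity for convex sets in curved space forms was asked in \cite[Open Question 4.27]{CGGS}. For the real hyperbolic space the answer is positive: see \cite{GLW} for $n\ge4$ and \cite{GLW2,SWW} for $n=3$. In \cite{GWZ} the Euclidean and real hyperbolic results are extended to smooth outward minimizing sets. All these proofs of \eqref{wein} in dimension $n\ge3$ use the inverse mean curvature flow and concern spaces of constant curvature. To our knowledge, \eqref{wein} has remained open in the complex, quaternionic and octonionic hyperbolic spaces. It is not a consequence of \cite{BS}: since $\sigma_1(B_R)$ decreases with $R$, an isoperimetric inequality only allows one to pass from the perimeter constraint to the volume constraint.

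The aim of this paper is to prove \eqref{wein} in all these spaces, in quantitative form. We consider the enclosing perimeter
\begin{equation}\label{hull}
P^*(\Omega)=\inf\left\{\Hn(\pa F)\ :\ F\subset X\text{ bounded and open},\ \Omega\subset F\right\},
\end{equation}
which equals $P(\Omega)$ when $\Omega$ is convex or outward minimizing (Lemma \ref{convex}), and the asymmetry functional
\[
\mathcal A(\Omega)=\inf_{x\in X}\frac{|\Omega\sd B_R(x)|}{|\Omega|+|B_R|},\qquad\text{where }P(B_R)=P^*(\Omega).
\]
Our main result is the following.

\begin{thm}\label{main}
For every $R>0$ there is a constant $C=C(X,R)>0$ such that every bounded, connected, open set $\Omega\subset X$ with Lipschitz boundary and $P^*(\Omega)=P(B_R)$ satisfies
\begin{equation}\label{mainineq}
\frac{\sigma_1(B_R)-\sigma_1(\Omega)}{\sigma_1(\Omega)}\ge C\,\mathcal A(\Omega)^2 .
\end{equation}
In particular, \eqref{wein} holds for all convex sets and all outward minimizing sets, with equality only for geodesic balls. The exponent $2$ is optimal, even among smooth convex sets.
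\end{thm}

We also obtain an inequality in which volume and perimeter appear together.

\begin{thm}\label{mixed}
Let $\Omega\subset X$ be a bounded, connected, open set with Lipschitz boundary and let $|B_R|=|\Omega|$. Then
\[
\sigma_1(\Omega)\,P^*(\Omega)\le\sigma_1(B_R)\,P(B_R),
\]
and equality holds only for geodesic balls.
\end{thm}

In the complex hyperbolic space this takes exactly the form found in \cite{BFNT} for $\R^n$. If $\omega_n$ is the volume of the Euclidean unit ball, every bounded, open, convex set $\Omega\subset\mathbb C\mathrm H^{n/2}$ satisfies
\begin{equation}\label{complex}
\sigma_1(\Omega)\,P(\Omega)\le n\,\omega_n^{2/n}\,|\Omega|^{\frac{n-2}{n}} .
\end{equation}

The strategy is that of Gavitone, La Manna, Paoli and Trani \cite{GLPT}, who build on \cite{BFNT}. The spectral deficit is bounded from below by the deficit of a weighted isoperimetric inequality for the boundary momentum, and the latter is estimated by the distance from a ball. Our version of that inequality is Theorem \ref{stab}. We prove it by comparing $\Omega$ with its unions with concentric balls, so that no flow, no compactness argument and no isoperimetric property of the balls of $X$ is needed. In Section \ref{sechole} the same comparison answers a question raised in \cite{PPS} on the Steklov--Dirichlet problem. The sphere and the other compact rank one spaces are not treated here.

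\section{Notation and preliminary results}

\subsection{Notation and some definitions}
By a \emph{Lipschitz set} we mean a non-empty, bounded, open set with Lipschitz boundary. Convexity is meant in the geodesic sense. Bounded, open, convex sets are Lipschitz sets.

Given a point $o\in X$, we use geodesic polar coordinates $(r,\theta)$ centered at $o$, with $\theta$ in the unit sphere of $T_oX$, and we write $B_R=B_R(o)$. A function of $r$ is identified with the corresponding radial function on $X$. We normalize the metric of $\K\mathrm H^m$ so that the sectional curvature is $-1$ if $\K=\R$ and ranges over $[-4,-1]$ otherwise. Set
\[
q=\dim_\R\K-1,\qquad p=n-1-q .
\]
The volume element is $J(r)\,dr\,d\theta$, with $J(r)=\sinh^{n-1}r\,\cosh^q r$. We put
\begin{equation}\label{hL}
h=\Delta r=\frac{J'}{J}=p\coth r+2q\coth 2r,\qquad
\Lambda=-h'=\frac{p}{\sinh^2r}+\frac{4q}{\sinh^22r}.
\end{equation}
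In $\R^n$ we have instead $J=r^{n-1}$, $h=(n-1)/r$ and $\Lambda=(n-1)/r^2$.

\begin{defn}
A Lipschitz set $\Omega$ is \emph{outward minimizing} if every bounded set of finite perimeter containing $\Omega$ has De Giorgi perimeter at least $P(\Omega)$.
\end{defn}

The quantity \eqref{hull} is a variant of the area of the minimizing hull, which plays a similar role in the extended Minkowski inequality of \cite{AFM}. The next fact is classical.

\begin{lem}\label{convex}
If a Lipschitz set $\Omega$ is convex or outward minimizing, then $P^*(\Omega)=P(\Omega)$.
\end{lem}

\begin{proof}
Taking $F=\Omega$ gives $P^*(\Omega)\le P(\Omega)$. Let now $F\supset\Omega$ be bounded and open. Since $\Hn(\pa F)$ is not smaller than the De Giorgi perimeter of $F$, the outward minimizing case is clear.

If $\Omega$ is convex, the nearest point projection $\pi:X\to\overline\Omega$ is $1$-Lipschitz, because $X$ is a Hadamard manifold \cite[Proposition II.2.4]{BH}. From each $x\in\pa\Omega$ starts an outer normal geodesic ray, all of whose points are projected to $x$. This ray starts in $\overline F$ and is unbounded, so it meets $\pa F$. Hence $\pa\Omega\subset\pi(\pa F)$ and $P(\Omega)\le\Hn(\pa F)$.
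\end{proof}

Clearly $P^*$ is monotone under inclusion. As every Lipschitz set contains a ball, $P^*$ is positive.

\subsection{Geodesic balls}
Let $\theta_1,\dots,\theta_n$ be the components of $\theta$ in an orthonormal basis of $T_oX$, and let
\[
g(r)=\frac1{J(r)}\int_0^rJ(s)\,ds .
\]
The function $g$ is smooth on $[0,\infty)$, with $g(0)=0$ and $g'(0)=1/n$, and it solves
\begin{equation}\label{ode}
g'=1-hg,\qquad g''+hg'=\Lambda g .
\end{equation}
We use the following known facts (see \cite{AS,BS,CR}; a summary of the first two is in \cite[Section 2]{LWW}). The first non-zero eigenvalue of the Laplacian of $\pa B_r$ is $\Lambda(r)$, and its eigenspace is spanned by $\theta_1,\dots,\theta_n$. Moreover,
\begin{equation}\label{sumtheta}
\sum_{i=1}^n|\nabla\theta_i|^2=\Lambda(r).
\end{equation}
Finally,
\begin{equation}\label{ball}
\sigma_1(B_R)=\frac{g'(R)}{g(R)},
\end{equation}
and the corresponding eigenspace is spanned by the functions $g(r)\theta_i$.

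\begin{lem}\label{lemL}
The function $r^2\Lambda$ is non-increasing and at most $n-1$, the function $J^2\Lambda$ is non-decreasing, and
\begin{equation}\label{CS}
2\Lambda^2+h\Lambda'\le0 .
\end{equation}
\end{lem}

\begin{proof}
In $\R^n$ the claims are immediate. In $\K\mathrm H^m$ the first one holds because $r/\sinh r$ decreases from $1$. The second follows from
\[
J^2\Lambda=\sinh^{2n-4}r\,\left(p\cosh^{2q}r+q\cosh^{2q-2}r\right).
\]
For the third, let $c_1=p$ and $c_2=q$. By the Cauchy--Schwarz inequality,
\[
\Lambda^2=\Big(\sum_{j=1}^2\frac{c_j\,j^2}{\sinh^2jr}\Big)^2
\le\Big(\sum_{j=1}^2\frac{c_j\,j}{\sinh jr\,\cosh jr}\Big)\Big(\sum_{j=1}^2\frac{c_j\,j^3\cosh jr}{\sinh^3jr}\Big)
\le h\cdot\Big(-\frac{\Lambda'}2\Big).\qedhere
\]
\end{proof}

\begin{lem}\label{lemg}
On $(0,\infty)$ we have $g'>0$, $g''\le0$ and $(g')^2\le\Lambda g^2$.
\end{lem}

\begin{proof}
By \eqref{ode}, $(Jg')'=J\Lambda g>0$. Since $Jg'$ vanishes at $0$, we get $g'>0$.

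Differentiating \eqref{ode} gives $g'''+hg''=2\Lambda g'+\Lambda'g$. We substitute $g'=(\Lambda g-g'')/h$ and note that $(\log(J/h^2))'=h+2\Lambda/h$. By \eqref{CS},
\[
\Big(\frac{J}{h^2}\,g''\Big)'=\frac{J}{h^3}\,\big(2\Lambda^2+h\Lambda'\big)\,g\le0 .
\]
As $Jg''/h^2$ tends to $0$ at the origin, $g''\le0$.

Finally, \eqref{ode} and Lemma \ref{lemL} give
\[
\Big(J^2\big(\Lambda g^2-(g')^2\big)\Big)'=(J^2\Lambda)'\,g^2\ge0,
\]
and the function being differentiated tends to $0$ at the origin.
\end{proof}

\subsection{The weights}
Fix $R>0$ and write $\sigma=\sigma_1(B_R)$. As is done for the Robin problem in \cite{FL}, we continue the radial part of the eigenfunction linearly:
\[
G(r)=\begin{cases}g(r)&\text{if }r\le R,\\ g(R)+g'(R)(r-R)&\text{if }r>R.\end{cases}
\]
By Lemma \ref{lemg}, $G$ is increasing, concave and of class $C^1$, with $g'(R)\le G'\le1/n$. Define
\[
e=(G')^2+\Lambda G^2,\qquad k_t=e-\sigma(G^2)'-t\,\sigma hG^2\quad(0\le t\le1).
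\]
These functions are continuous on $(0,\infty)$ and smooth away from $r=R$.

\begin{lem}\label{lemk}
The following statements hold.
\begin{enumerate}
\item[(i)] The function $e$ is non-increasing and $e\le1/n$.
\item[(ii)] For every $t\in[0,1]$ and every $r\ne R$, we have $k_t'(r)\le-2\sigma g'(R)^2$.
\item[(iii)] There is $t_0\in[0,1)$ such that $k_{t_0}(R)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By concavity, $G'$ and $G/r$ are non-increasing and at most $1/n$. It remains to write $\Lambda G^2=(r^2\Lambda)(G/r)^2$ and to use Lemma \ref{lemL}.

(ii) We have
\[
k_0'=2G''\,(G'-\sigma G)+(\Lambda G^2)'-2\sigma(G')^2 .
\]
The second term is non-positive by the proof of (i). The first term vanishes for $r>R$. For $r<R$ it is non-positive, because $G''\le0$ and $G'/G$ decreases to the value $\sigma$ at $r=R$. This proves (ii) for $t=0$.

For general $t$ it suffices to show that $hG$ is non-decreasing, since then so is $hG^2$. On $(0,R]$ this follows from $hg=1-g'$. In particular $hg'\ge\Lambda g$ at $r=R$, that is, $h(R)/\Lambda(R)\ge1/\sigma$. By \eqref{CS},
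\[
\Big(\frac h\Lambda\Big)'=-1-\frac{h\Lambda'}{\Lambda^2}\ge1 .
\]
Thus, for $r>R$, we get $h/\Lambda\ge1/\sigma+(r-R)=G/G'$. This means that $(hG)'=hG'-\Lambda G\ge0$.

(iii) Since $g'(R)=\sigma g(R)$,
\[
k_t(R)=g(R)^2\big(\Lambda(R)-\sigma^2-t\,\sigma h(R)\big).
\]
For $t=0$ this is non-negative by Lemma \ref{lemg}. For $t=1$ it is negative, because $\Lambda(R)\le\sigma h(R)$, as we saw in (ii).
\end{proof}

\section{An isoperimetric inequality}

In this section the center $o$ and the radius $R$ are arbitrary; in particular $o$ need not belong to $\Omega$. For a Lipschitz set $\Omega$ we introduce the weighted boundary momentum, the weighted volume and the deficit
\[
W(\Omega)=\int_{\pa\Omega}G^2\,d\Hn,\qquad E(\Omega)=\int_\Omega e\,dx,\qquad \mathcal D(\Omega)=\sigma W(\Omega)-E(\Omega).
\]
By \eqref{ode}, $\dive(gg'\nabla r)=e$ in $B_R$. Hence
\begin{equation}\label{Eball}
E(B_R)=\sigma g(R)^2P(B_R),\qquad\mathcal D(B_R)=0 .
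\end{equation}
In $\R^n$ one has $G=r/n$ and $e=1/n$. There, for convex sets with $P(\Omega)=P(B_R)$, the inequality $\mathcal D(\Omega)\ge0$ is the one between boundary momentum, volume and perimeter studied in \cite[Section 3]{GLPT}.

For a radial function $f$ we abbreviate
\[
[f]_\Omega=\int_\Omega f\,dx-\int_{B_R}f\,dx=\int_{\Omega\setminus B_R}f\,dx-\int_{B_R\setminus\Omega}f\,dx .
\]
We shall use Weinberger's observation \cite{Wb} that, if $f$ is strictly decreasing, then
\begin{equation}\label{bath}
[f]_\Omega=f(R)\big(|\Omega|-|B_R|\big)-\int_{\Omega\sd B_R}|f-f(R)|\,dx .
\end{equation}
The last integral vanishes only if $\Omega=B_R$, since both are Lipschitz sets.

\subsection{Comparison with concentric balls}
The following estimate is related to the three-term inequalities proved in \cite{KW,GWZ} by the inverse mean curvature flow.

\begin{prop}\label{key}
Let $\varphi\in C^1([0,\infty))$ be non-decreasing, with $\varphi(0)=0$. For every Lipschitz set $\Omega$,
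\begin{equation}\label{keyineq}
\int_{\pa\Omega}\varphi\,d\Hn\ge\varphi(R)\,P^*(\Omega)+[\varphi']_\Omega .
\end{equation}
\end{prop}

\begin{proof}
Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1=\min\{\varphi,\varphi(R)\}$ and $\varphi_2=(\varphi-\varphi(R))_+$.

For $a>0$, the set $\Omega\cup B_a$ is admissible in \eqref{hull}, and its boundary is contained in $(\pa\Omega\setminus B_a)\cup(\pa B_a\setminus\Omega)$. Therefore
\[
\Hn\big(\pa\Omega\cap\{r\ge a\}\big)\ge P^*(\Omega)-\Hn(\pa B_a\setminus\Omega).
\]
We multiply by $\varphi'(a)\ge0$ and integrate over $a\in(0,R)$. Using Fubini's theorem on the left and polar coordinates on the right, we find
\[
\int_{\pa\Omega}\varphi_1\,d\Hn\ge\varphi(R)\,P^*(\Omega)-\int_{B_R\setminus\Omega}\varphi'\,dx .
\]
On the other hand, the vector field $\varphi_2\nabla r$ is locally Lipschitz, and $h>0$. The divergence theorem gives
\[
\int_{\pa\Omega}\varphi_2\,d\Hn\ge\int_\Omega\dive(\varphi_2\nabla r)\,dx
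=\int_{\Omega\setminus B_R}(\varphi'+h\varphi_2)\,dx\ge\int_{\Omega\setminus B_R}\varphi'\,dx .
\]
Adding the two estimates we obtain \eqref{keyineq}.
\end{proof}

We now have two lower bounds for the momentum. The second is the divergence argument used under a volume constraint in \cite{BDR,CR}.

\begin{lem}\label{two}
Let $\Omega$ be a Lipschitz set.
\begin{enumerate}
\item[(i)] If $\tau=P(B_R)/P^*(\Omega)$, then $\tau\sigma W(\Omega)-E(\Omega)\ge-\big[(1-\tau)e+\tau k_0\big]_\Omega$.
\item[(ii)] $\mathcal D(\Omega)\ge-[k_1]_\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Proposition \ref{key} with $\varphi=G^2$ and by \eqref{Eball},
\[
\tau\sigma W(\Omega)\ge\sigma g(R)^2P(B_R)+\tau\sigma\big[(G^2)'\big]_\Omega=E(B_R)+\tau\sigma\big[(G^2)'\big]_\Omega .
\]
Subtract $E(\Omega)$ and note that $e-\tau\sigma(G^2)'=(1-\tau)e+\tau k_0$.

(ii) We have
\[
W(\Omega)\ge\int_\Omega\dive(G^2\nabla r)\,dx=\int_\Omega\big((G^2)'+hG^2\big)\,dx,
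\]
with equality for $\Omega=B_R$. Hence $\mathcal D(\Omega)\ge-\int_\Omega k_1\,dx$, while $\int_{B_R}k_1\,dx=-\mathcal D(B_R)=0$.
\end{proof}

\subsection{Stability}
In view of \eqref{bath}, each bound of Lemma \ref{two} contains a multiple of $|\Omega|-|B_R|$, about whose sign we assume nothing. A convex combination of the two bounds removes this term.

\begin{thm}\label{stab}
If $\Omega$ is a Lipschitz set with $P^*(\Omega)=P(B_R)$, then
\begin{equation}\label{stab1}
\mathcal D(\Omega)\ge2\sigma g'(R)^2\int_{\Omega\sd B_R}|r-R|\,dx .
\end{equation}
Consequently,
\begin{equation}\label{stab2}
\frac{\mathcal D(\Omega)}{E(\Omega)}\ge C\left(\frac{|\Omega\sd B_R|}{|\Omega|+|B_R|}\right)^2,\qquad
C=\frac{n\,\sigma\,g'(R)^2\,|B_R|}{4\,P(B_{2R})} .
\end{equation}
\end{thm}

\begin{proof}
Lemma \ref{two}, with $\tau=1$, gives $\mathcal D(\Omega)\ge-[k_0]_\Omega$ and $\mathcal D(\Omega)\ge-[k_1]_\Omega$. Let $t_0$ be as in Lemma \ref{lemk}(iii). Since $k_{t_0}=(1-t_0)k_0+t_0k_1$ is strictly decreasing and vanishes at $R$, we deduce from \eqref{bath} that
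\[
\mathcal D(\Omega)\ge-[k_{t_0}]_\Omega=\int_{\Omega\sd B_R}|k_{t_0}|\,dx .
\]
By Lemma \ref{lemk}(ii), $|k_{t_0}(r)|\ge2\sigma g'(R)^2|r-R|$. This proves \eqref{stab1}.

Set
\[
a=\frac{|\Omega\sd B_R|}{|\Omega|+|B_R|}\le1,\qquad s=\frac{a\,|B_R|}{4P(B_{2R})} .
\]
Since $|B_R|\le R\,P(B_R)$, we have $s\le R$. The shell $\{|r-R|\le s\}$ has therefore volume at most
\[
2s\,P(B_{2R})=\tfrac12\,a\,|B_R|\le\tfrac12\,|\Omega\sd B_R| .
\]
It follows that
\[
\int_{\Omega\sd B_R}|r-R|\,dx\ge\frac s2\,|\Omega\sd B_R|=\frac{a^2\,|B_R|\,(|\Omega|+|B_R|)}{8P(B_{2R})} .
\]
Together with \eqref{stab1} and the bound $E(\Omega)\le|\Omega|/n$ from Lemma \ref{lemk}(i), this gives \eqref{stab2}.
\end{proof}

\subsection{Optimality issue}
We show that the exponent in \eqref{mainineq} cannot be lowered. As in \cite{BDR}, we perturb the ball in a direction which does not split the eigenvalue at first order.

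\begin{thm}\label{sharp}
For every $R>0$ there exist constants $c_1,c_2>0$ and, for small $\eps>0$, smooth convex sets $\Omega_\eps$ with $P(\Omega_\eps)=P(B_R)$ and
\[
\sigma_1(\Omega_\eps)\ge\sigma_1(B_R)-c_1\eps^2,\qquad\mathcal A(\Omega_\eps)\ge c_2\,\eps .
\]
\end{thm}

\begin{proof}
In this proof $c$ and $C$ denote positive constants independent of $\eps$. Let $\psi\ne0$ be a spherical harmonic of degree $3$ on the unit sphere of $T_oX$. It is odd and orthogonal to the linear functions. Let
\[
\Omega_\eps=\{r<R+\eps\psi(\theta)+\eta(\eps)\},
\]
where $\eta(\eps)$ is determined, through the implicit function theorem, by $P(\Omega_\eps)=P(B_R)$. As $\psi$ has zero mean, $\eta(\eps)=O(\eps^2)$. Geodesic spheres have positive definite second fundamental form, so $\Omega_\eps$ is convex for small $\eps$.

Take a smooth cut-off $\chi$ equal to $0$ near $r=0$ and to $1$ near $r=R$. The map
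\[
(r,\theta)\mapsto\big(r+\chi(r)(\eps\psi(\theta)+\eta(\eps)),\theta\big)
\]
is a diffeomorphism of $\overline{B_R}$ onto $\overline{\Omega_\eps}$. Let $a_\eps$ and $b_\eps$ be the bilinear forms on $H^1(B_R)$ obtained by pulling back $\int_{\Omega_\eps}|\nabla v|^2\,dx$ and $\int_{\pa\Omega_\eps}v^2\,d\Hn$. Then, in the norm of bilinear forms on $H^1(B_R)$,
\[
Q_\eps:=a_\eps-\sigma b_\eps=Q_0+\eps L_\psi+O(\eps^2),
\]
where $L_\psi$ depends linearly on $\psi$. The geodesic symmetry $S(r,\theta)=(r,-\theta)$ is an isometry of $X$, whence $L_{\psi\circ S}(u\circ S,v\circ S)=L_\psi(u,v)$. The function $\psi$ and the elements of the eigenspace $Y_1=\operatorname{span}\{g\theta_i\}$ are odd. Therefore $L_\psi=0$ on $Y_1\times Y_1$.

Let $Y\subset H^1(B_R)$ be the hyperplane of functions with zero mean on $\pa B_R$, and let $Y_2$ be the $b_0$-orthogonal complement of $Y_1$ in $Y$. We have $Q_0(u,\cdot)=0$ for $u\in Y_1$. Since $\sigma_{n+1}(B_R)>\sigma$, we also have $Q_0(w,w)\ge c\|w\|^2$ for $w\in Y_2$, where $\|\cdot\|$ is the $H^1$ norm. For $v=u+w\in Y_1\oplus Y_2$ and small $\eps$ we obtain
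\[
Q_\eps(v,v)\ge-C\eps^2\|u\|^2-C\eps\|u\|\,\|w\|+\frac c2\|w\|^2\ge-C\eps^2\|u\|^2\ge-C\eps^2\,b_\eps(v,v).
\]
In the last step we used $\|u\|^2\le Cb_0(u,u)\le Cb_0(v,v)\le Cb_\eps(v,v)$. As $Y$ has codimension one, the max-min principle yields $\sigma_1(\Omega_\eps)\ge\sigma-C\eps^2$.

To estimate the asymmetry, it is enough to consider the points $x=\exp_o\xi$ with $|\Omega_\eps\sd B_R(x)|\le\eps$. For such points $|B_R\sd B_R(x)|\le C\eps$, which forces $|\xi|\le C\eps$. Then $\pa B_R(x)$ is a graph $r=R+\langle\xi,\theta\rangle+O(\eps^2)$, and
\[
|\Omega_\eps\sd B_R(x)|\ge c\int\big|\eps\psi-\langle\xi,\theta\rangle\big|\,d\theta-C\eps^2
\ge c\,\eps\,\frac{\int\psi^2\,d\theta}{\|\psi\|_{L^\infty}}-C\eps^2,
\]
because $\psi$ is orthogonal to $\langle\xi,\theta\rangle$. The claim follows.
\end{proof}

\section{The case of a spherical hole}\label{sechole}

In this section $X=\R^n$. Fix a ball $B_\rho$ centered at the origin and a Lipschitz set $\Omega\supset\overline{B_\rho}$. The first Steklov--Dirichlet eigenvalue of $\Omega\setminus\overline{B_\rho}$ is
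\[
\sigma_D(\Omega)=\inf\left\{\frac{\int_\Omega|\nabla v|^2\,dx}{\int_{\pa\Omega}v^2\,d\Hn}\ :\ v\in H^1(\Omega)\setminus H^1_0(\Omega),\ v=0\text{ in }B_\rho\right\}.
\]
For a concentric ball $B_R$, $R>\rho$, the first eigenfunction is $w(r)=\int_\rho^rs^{1-n}\,ds$ and $\sigma_D(B_R)=w'(R)/w(R)$; see \cite{PPS}.

That paper asks which sets of given volume maximize $\sigma_D$, and shows that the concentric ball does among nearly spherical sets. In \cite{GPPS} the same is proved among convex sets contained in a suitable ball, and the regime of small holes is studied in \cite{Sa}. Proposition \ref{key} removes all these restrictions.

\begin{thm}\label{hole}
Let $n\ge2$, let $\Omega\subset\R^n$ be a Lipschitz set containing $\overline{B_\rho}$, and let $|B_R|=|\Omega|$. Then
\[
\sigma_D(\Omega)\le\frac{P(B_R)}{P^*(\Omega)}\,\sigma_D(B_R)\le\sigma_D(B_R),
\]
and the first inequality is strict unless $\Omega=B_R$.
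\end{thm}

\begin{proof}
By the isoperimetric inequality, $\tau=P(B_R)/P^*(\Omega)\le1$. Put $\beta=\sigma_D(B_R)$. Let $v$ be the radial function equal to $0$ on $[0,\rho]$, to $w$ on $[\rho,R]$, and to $w(R)+w'(R)(r-R)$ on $[R,\infty)$. Then $v^2$ is non-decreasing and of class $C^1$, and
\[
\int_{B_R}(v')^2\,dx=\beta\,w(R)^2P(B_R).
\]
Proposition \ref{key} with $\varphi=v^2$ gives
\[
\tau\beta\int_{\pa\Omega}v^2\,d\Hn-\int_\Omega(v')^2\,dx\ge-[k]_\Omega,\qquad k=(v')^2-\tau\beta\,(v^2)'.
\]
For $r>\rho$, $r\ne R$, we have
\[
k'=2v''\,(v'-\tau\beta v)-2\tau\beta\,(v')^2<0 .
\]
Indeed, $v''=0$ for $r>R$, while $v''<0$ and $v'\ge\beta v$ on $(\rho,R)$. Since $\Omega\sd B_R\subset\{r>\rho\}$, formula \eqref{bath} applies to $k$. It shows that $[k]_\Omega\le0$, with equality only if $\Omega=B_R$. As $v$ is admissible for $\sigma_D(\Omega)$, the theorem is proved.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mixed}}

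Let $\Omega\subset X$ be a connected Lipschitz set and let $R>0$. We first choose the center, by the usual center of mass argument (see \cite{Wb,LWW}). Let $\Gamma(r)=\int_0^rG(s)\,ds$. The function
\[
y\mapsto\int_{\pa\Omega}\Gamma\big(\operatorname{dist}(y,x)\big)\,d\Hn(x)
\]
is of class $C^1$ on $X$, because $G(0)=0$, and it tends to $+\infty$ at infinity. Let $o$ be a minimum point. In polar coordinates centered at $o$, the vanishing of the gradient reads
\[
\int_{\pa\Omega}G(r)\,\theta_i\,d\Hn=0,\qquad i=1,\dots,n .
\]
Thus the Lipschitz functions $u_i=G(r)\theta_i$ satisfy $\sigma_1(\Omega)\int_{\pa\Omega}u_i^2\,d\Hn\le\int_\Omega|\nabla u_i|^2\,dx$, by \eqref{var}. By \eqref{sumtheta}, $\sum_iu_i^2=G^2$ and $\sum_i|\nabla u_i|^2=e$. Summing over $i$ we get
\begin{equation}\label{rayleigh}
\sigma_1(\Omega)\le\frac{E(\Omega)}{W(\Omega)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
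Let $P(B_R)=P^*(\Omega)$. By \eqref{rayleigh} and \eqref{stab2},
\[
\frac{\sigma_1(B_R)-\sigma_1(\Omega)}{\sigma_1(\Omega)}\ge\frac{\sigma W(\Omega)}{E(\Omega)}-1=\frac{\mathcal D(\Omega)}{E(\Omega)}
\ge C\left(\frac{|\Omega\sd B_R(o)|}{|\Omega|+|B_R|}\right)^2\ge C\,\mathcal A(\Omega)^2 .
\]
If $\sigma_1(\Omega)=\sigma_1(B_R)$, this chain of inequalities shows that $\Omega=B_R(o)$. The statement on convex and outward minimizing sets follows from Lemma \ref{convex}. The optimality of the exponent is Theorem \ref{sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Let $|B_R|=|\Omega|$ and $\tau=P(B_R)/P^*(\Omega)$. We must show that $\sigma_1(\Omega)\le\tau\sigma$.

Suppose that $\tau\le1$. By Lemma \ref{lemk}, the function $(1-\tau)e+\tau k_0$ is strictly decreasing. Lemma \ref{two}(i) and \eqref{bath} then give $E(\Omega)\le\tau\sigma W(\Omega)$, with equality only if $\Omega=B_R(o)$. We conclude by \eqref{rayleigh}.

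Suppose that $\tau>1$. Lemma \ref{two}(ii) and \eqref{bath} give $E(\Omega)\le\sigma W(\Omega)$. Hence $\sigma_1(\Omega)\le\sigma<\tau\sigma$.

Finally, in the complex hyperbolic space $q=1$, so that $g(r)=\frac1n\tanh r$ and
\[
\sigma_1(B_R)=\frac1{\sinh R\cosh R},\qquad P(B_R)=n\omega_n\sinh^{n-1}R\,\cosh R,\qquad|B_R|=\omega_n\sinh^nR .
\]
Therefore $\sigma_1(B_R)P(B_R)=n\omega_n^{2/n}|B_R|^{(n-2)/n}$, which proves \eqref{complex}.
\end{proof}

\end{document}
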